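\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\begin{center}
{\LARGE\bf Unique reconstruction of the parton densities\\[2mm]
from the evolution of a single truncated moment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the $Q^2$ dependence of one truncated Mellin moment determines a
nonsinglet parton density, or the quark singlet and the gluon together, at all
$x$ above the lower truncation point. The moment may cover an arbitrarily
narrow bin in $x$ and an arbitrarily short range of $Q^2$. No parametrisation
and no small-$x$ information are used. Two bins of $F_2$ or $g_1$ for one
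target determine all three densities, while at leading order one bin does not.
The uniqueness holds at any fixed perturbative order, given the standard
endpoint form of the $\overline{\rm MS}$ kernels, and survives unknown power
corrections. For a model with any number $d$ of parameters, $2d+1$ values of
the moment suffice. We also find the optimal error of the nonsinglet
reconstruction at a fixed scale, and show that the reconstruction from one bin
is at best logarithmically stable.
\end{abstract}

\noindent PACS 12.38.Bx Perturbative calculations, 11.55.Hx Sum rules

\section{Introduction}

Parton distribution functions (PDFs) enter all predictions for hard hadronic
collisions, and their polarised versions describe how the nucleon spin is
shared among quarks and gluons. They are inferred from data in a limited
region of $x$ and $Q^2$. Usually one chooses a functional form at a scale
$Q_0^2$, evolves it with the DGLAP equations \cite{dglap} and fits its
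parameters. It is then natural to ask how much of the result is fixed by the
data and how much by the chosen form.

Truncated moments, introduced by Forte, Magnea and collaborators \cite{forte},
are well suited to this question because they involve only a measured range of
$x$. They obey a DGLAP equation with a rescaled kernel \cite{kk07}, also when
truncated at both ends \cite{kk09,psaker}. They have since been generalised
and applied to the Bjorken sum rule \cite{cut}. In \cite{kk09} D.~Kotlorz and
A.~Kotlorz reconstructed nonsinglet input densities from the dependence of a
moment on its truncation point. In their numerical tests the fit was unique
for up to three parameters. With six or eight it was not, and they concluded
that extra information on small $x$ is required.

Several exact inversions are available. Block, Durand and McKay expressed the
leading order (LO) gluon through $F_2$ and its $Q^2$ derivative \cite{bdm}, and
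Block and Durand treated backward evolution by Laplace transforms \cite{bd}.
Lappi et al.\ replaced the PDFs by an equal number of structure functions, at
LO and NLO \cite{lappi}. These methods use structure functions on the whole
range from $x$ up to 1. H\"anninen recently formulated PDF determination as a
linear inverse problem without a parametrisation, leaving uniqueness as a
question to be settled \cite{han}. A uniqueness theorem has been proved for
truncations of a different transform, that of the dipole picture \cite{hik}.
The idea that $Q^2$ dependence can replace a missing kinematic variable was
proposed by Freund for generalised parton distributions \cite{freund}, and its
poor conditioning there was shown in \cite{shadow}. The nearest mathematical
analogue of our results is unique continuation for the logarithmic Laplacian
\cite{chw}.

In this paper we remove the restriction on the number of parameters. The
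inputs are arbitrary integrable functions of either sign, the gluon is
included, and the perturbative order is arbitrary. We also replace the scan
over $x$ by one or two bins. In particular, $F_2$ or $g_1$ of the proton on any
rectangle in the $(x,Q^2)$ plane determines the nonsinglet, singlet and gluon
densities from the left side of the rectangle up to $x=1$. We know of no
earlier theorem of this kind for DGLAP evolution.

Section 2 sets up the evolution and separates it into three modes. Section 3
contains the uniqueness theorems. In Section 4 we turn to parametrised valence
densities, finitely many data points and experimental errors. Section 5 is a
summary.

\section{Evolution of truncated moments at a fixed order}

We use the $\overline{\rm MS}$ scheme with a fixed number $3\le n_f\le6$ of
massless flavours. The coupling $a=\alpha_s/2\pi$ is known, and
$a_0=a(Q_0^2)$. All series are cut at fixed orders and the resulting equations
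are solved exactly:
\begin{equation}
\frac{da}{d\ln Q^2}=-b\,a^2\rho(a),\qquad b=\frac{11}{2}-\frac{n_f}{3},
\qquad \rho(0)=1,
\end{equation}
\begin{equation}\label{dglap}
\frac{dq}{d\ln Q^2}=P_{ns}\otimes q,\qquad
\frac{d}{d\ln Q^2}\binom{\Sigma}{G}=
\begin{pmatrix}P_{qq}&P_{qg}\\P_{gq}&P_{gg}\end{pmatrix}\otimes
\binom{\Sigma}{G}.
\end{equation}
Here $\rho$ and the kernels are polynomials in $a$, and $\otimes$ is the Mellin
convolution. The densities may be unpolarised or polarised. The observable is
\begin{equation}
\F=\Cf_{ns}\otimes q+\Cf_q\otimes\Sigma+\Cf_g\otimes G .
\end{equation}
With charge factors absorbed in the densities, this covers $F_2/x$, $2g_1$ and
the quark densities themselves. For real $n$ and a \emph{bin}
$0<x_0<x_1\le1$, the truncated moment is
\begin{equation}
M(Q^2)=\int_{x_0}^{x_1}dx\,x^{n-1}\F(x,Q^2).
\end{equation}
The \emph{input} is $(q,\Sigma,G)$ at $Q_0^2$. A convolution at $x$ involves
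only larger momentum fractions. We therefore set the input to zero below the
lowest truncation point, and assume only that it is integrable above it.

Call $R(z)$ \emph{regular} if $z^cR(z)$ is integrable on $(0,1)$ for some $c$.
Throughout the paper the kernels have the following properties.
\begin{itemize}
\item[(A1)] At each order, $P_{qg}$ and $P_{gq}$ are regular. The diagonal
kernels are regular up to a multiple of $\delta(1-z)$ and a term
$A(a)/(1-z)_+$, with $A=A_q$ for $P_{ns},P_{qq}$ and $A=A_g$ for $P_{gg}$.
\item[(A2)] $\Cf_{ns},\Cf_q=\delta(1-z)+O(a)$ and $\Cf_g=O(a)$. At each order
they are regular up to a finite combination of $\delta(1-z)$ and
$[\ln^m(1-z)/(1-z)]_+$.
\item[(A3)] $\rho(a)>0$ and $0<A_q(a)<A_g(a)$ for $0<a\le a_0$.
\end{itemize}
(A1) and (A2) are the standard endpoint structure \cite{kor}, and can be read
off the explicit results through NNLO \cite{mvv,zvn}. Since
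$A_q=2C_Fa+\dots$ and $A_g=2C_Aa+\dots$, (A3) holds at any order for small
$a_0$. Through NNLO with $n_f\le5$ it holds for all $a_0$, because the
coefficients of $\rho$ and $A_q$ are positive and $A_g=(C_A/C_F)A_q$.

\subsection*{Transforms}

We use the variables
\begin{equation}
\tau=\frac1b\ln\frac{a_0}{a},\quad y=\ln\frac1x,\quad Y=\ln\frac1{x_0},\quad
Y_1=\ln\frac1{x_1},\quad \nu=n+\frac12 .
\end{equation}
The map $Q^2\mapsto\tau$ is analytic and increasing from $(Q_0^2,\infty)$ onto
$(0,\infty)$. Let $\tilde q(p)$ be the Mellin moment of order $N=p-1/2$. It is
the Laplace transform of $e^{y/2}q(e^{-y})$. Laplace transforms of other
functions of $y$ carry a hat. Then
\begin{equation}\label{contour}
M=e^{-\nu Y}J_Y[\tilde\F]-e^{-\nu Y_1}J_{Y_1}[\tilde\F],\qquad
J_Y[\Psi]=\frac1{2\pi i}\int_{\re p=c}\frac{e^{pY}\Psi(p)}{p-\nu}\,dp .
\end{equation}
All estimates refer to a half-plane $\re p\ge c$, with $c$ large and
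independent of $\tau$. The constants $C$ and $K$ may change from line to line.

Let $\A$ be the algebra of functions holomorphic and polynomially bounded in
some such half-plane. We call $\Phi\in\A$ a \emph{unit} if $1/\Phi\in\A$. For
$\Phi\in\A$ and a large integer $r$ we have $p^{-r}\Phi=\hat f$, where $f$ is
continuous, exponentially bounded and zero for $y<0$. The \emph{edge}
$\ell(\Phi)=\inf\supp f\in[0,\infty]$ does not depend on $r$. The Laplace
integral and the convolution theorem give
\begin{equation}\label{edge}
|\Phi(p)|\le C|p|^Ke^{-y_*\re p}\ \ \text{if } y_*\le\ell(\Phi),\qquad
\ell(\Psi\Phi)\ge\ell(\Phi)\ \ \text{if }\Psi\in\A .
\end{equation}
Hence multiplication by a unit preserves the edge.

Let $\gamma$ be the coefficient of $a$ in the transformed singlet kernel. The
LO expressions \cite{dglap}, together with
$S_1(N)=\ln p+\gamma_E+O(p^{-2})$, give in both the unpolarised and the
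polarised case
\begin{equation}
\begin{aligned}
\gamma_{qq}&=B_q-k_q\ln p+O(p^{-2}),&\gamma_{qg}&=n_f/p+O(p^{-2}),\\
\gamma_{gg}&=B_g-k_g\ln p+O(p^{-2}),&\gamma_{gq}&=C_F/p+O(p^{-2}).
\end{aligned}
\end{equation}
Here $k_q=2C_F$, $k_g=2C_A$, $B_q=C_F(3/2-2\gamma_E)$ and
$B_g=b-2C_A\gamma_E$. Put
\[
D=\gamma_{qq}-\gamma_{gg},\qquad
\chi=\frac D2\Big(\sqrt{1+4\gamma_{qg}\gamma_{gq}/D^2}-1\Big).
\]
Then $|D|\asymp\ln|p|$ and $|\chi|\asymp1/(|p|^2\ln|p|)$, so $\chi$, $D+\chi$
and $\gamma_{qg}$ are units. The eigenvalues and eigenvectors of $\gamma$ are
\[
\lambda_+=\gamma_{qq}+\chi,\quad v_+=\binom{1}{\gamma_{gq}/(D+\chi)},\qquad
\lambda_-=\gamma_{gg}-\chi,\quad v_-=\binom{-\gamma_{qg}/(D+\chi)}{1}.
\]
The nonsinglet eigenvalue is $\lambda_0=\gamma_{qq}$. All three have the form
\begin{equation}\label{lambda}
\lambda_j=B-k\ln p+k\,\frac{\hat w_j(p)}{p},\qquad \hat w_j=O(1/p),
\end{equation}
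with $(k,B)=(k_q,B_q)$ for $j=0,+$ and $(k_g,B_g)$ for $j=-$. By the
Paley--Wiener theorem $\hat w_j$ is the transform of a function $w_j$ with
$e^{-cy}w_j\in L^2(0,\infty)$. After increasing $c$, this product is also in
$L^1$.

\subsection*{Analyticity and separation of the modes}

The transformed singlet equation is
$\partial_\tau(\tilde\Sigma,\tilde G)^T=\Lambda\,(\tilde\Sigma,\tilde G)^T$,
where $\Lambda=\tilde P/(a\rho)$ and $a=a_0e^{-b\tau}$. The transform of a
regular function tends to zero uniformly as $\re p\to\infty$. So (A1) gives,
uniformly in $\tau\ge0$,
\begin{equation}\label{Lam}
\Lambda=-\frac{{\rm diag}(A_q,A_g)}{a\rho}\ln p+O(1),\qquad
\Lambda-\gamma=e^{-b\tau}
\begin{pmatrix}O(\ln|p|)&o(1)\\o(1)&O(\ln|p|)\end{pmatrix}.
\end{equation}
The nonsinglet kernel obeys the same estimates as the $qq$ entry.

\begin{lemma}\label{analytic}
$M$ is holomorphic in $\tau$ in a neighbourhood of $(0,\infty)$ which does not
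depend on the input. On compact subsets of it, $|M|$ is at most a constant
times the $L^1$ norm of the input.
\end{lemma}

\begin{proof}
By (\ref{Lam}) and (A3), the Hermitian part of $\Lambda$ is at most
$C-\kappa_0\ln|p|$ with $\kappa_0>0$. The evolution operator from $0$ to a real
$\tau>0$ thus has norm at most $e^{C\tau}|p|^{-\kappa_0\tau}$. For complex
$\tau'$ near $\tau$ we have $\|\Lambda\|\le C\ln|p|$, so the further step to
$\tau'$ costs at most a factor $|p|^{C|\tau'-\tau|}$. By (A2) the transformed
coefficient functions grow at most as a power of $\ln|p|$. The transformed
input is bounded by its $L^1$ norm. Hence (\ref{contour}) converges absolutely
and uniformly on a disc around $\tau$.
\end{proof}

\begin{lemma}\label{modes}
There are $\Phi_0,\Phi_\pm\in\A$, and functions $\epsilon_j$ holomorphic in
$p$, such that
\begin{equation}\label{decomp}
\tilde\F=\sum_{j=0,\pm}e^{\tau\lambda_j(p)}
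\big[1+\epsilon_j(p,\tau)\big]\Phi_j(p),\qquad
|\epsilon_j|\le C|p|^Ke^{-b\tau}.
\end{equation}
Here $\Phi_0$ is a unit times the input $\tilde q$. The pair $\Phi_\pm$ is
obtained from the input $(\tilde\Sigma,\tilde G)$ by a matrix which is
invertible over $\A$.
\end{lemma}

\begin{proof}
We use Levinson's method \cite{lev}, keeping track of $p$. Let
$V=(v_+,v_-)=1+O(1/p)$. By (\ref{Lam}) and (A3), for large $c$,
\[
V^{-1}\Lambda V=\begin{pmatrix}\mu_+&u_+\\u_-&\mu_-\end{pmatrix},\qquad
\begin{aligned}
&|\mu_\pm-\lambda_\pm|\le Ce^{-b\tau}\ln|p|,\\
&|u_\pm|\le\tfrac b4e^{-b\tau},\quad \re(\mu_+-\mu_-)\ge2b .
\end{aligned}
\]
Define
\[
e_\pm(\tau)=\exp\Big[\tau\lambda_\pm-\int_\tau^\infty(\mu_\pm-\lambda_\pm)\Big],
\qquad E(\tau,\tau')=\exp\Big[-\int_{\tau'}^\tau(\mu_+-\mu_-)\Big].
\]
Then $e_\pm=e^{\tau\lambda_\pm}[1+O(|p|^Ke^{-b\tau})]$, the $e_\pm(0)$ are
units, and $|E(\tau,\tau')|\le e^{-2b(\tau-\tau')}$ for $\tau\ge\tau'$.
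Differentiation shows that $e_+V\xi$ and $e_-V\zeta$ solve the singlet equation
if
\begin{align*}
\xi_1&=1-\int_\tau^\infty u_+\xi_2\,d\tau',&
\xi_2&=\int_0^\tau E(\tau,\tau')\,u_-\xi_1\,d\tau',\\
\zeta_1&=-\int_\tau^\infty E(\tau',\tau)\,u_+\zeta_2\,d\tau',&
\zeta_2&=1-\int_\tau^\infty u_-\zeta_1\,d\tau'.
\end{align*}
Each integral is at most $e^{-b\tau}/4$ times the supremum of the unknown.
Iteration therefore converges uniformly to solutions holomorphic in $p$. The
components of $\xi-(1,0)$ and $\zeta-(0,1)$ are at most $e^{-b\tau}/3$ in
modulus, so $|\det(\xi,\zeta)|\ge1/3$.

The solution with the given input is thus
$\phi_+e_+V\xi+\phi_-e_-V\zeta$, where $\phi_\pm$ are related to the input by
a matrix invertible over $\A$. Multiply it by the row
$(\tilde\Cf_q,\tilde\Cf_g)=(1,0)+O(|p|^Ke^{-b\tau})$. This gives the singlet
terms of (\ref{decomp}), with $\Phi_+=\phi_+$ and
$\Phi_-=-\gamma_{qg}\phi_-/(D+\chi)$. Since $\gamma_{qg}/(D+\chi)$ is a unit,
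dividing the error term by it only changes $C$ and $K$. The nonsinglet
equation is scalar and is solved by the analogue of $e_+$.
\end{proof}

\section{Reconstruction of the parton densities from the $Q^2$ dependence}

By a \emph{power correction} we mean any function $h(Q^2)$ which is real
analytic for $Q^2>Q_0^2$ and is $O(Q^{-\eta})$ at infinity for some $\eta>0$.
Finite sums of higher-twist terms $h_m/Q^{2m}$ are examples. The \emph{data of
a bin} are the values of $M+h$, with $h$ an unknown power correction, on a set
of scales with an accumulation point in $(Q_0^2,\infty)$. Any interval will do.

\begin{theorem}\label{one}
If $\F$ is a nonsinglet, the data of one bin $[x_0,x_1]$ determine the input
$q$ almost everywhere on $(x_0,1)$. If $\F$ is a singlet, they determine both
$\Sigma$ and $G$ there. In either case they also determine $h$.
\end{theorem}

\begin{theorem}\label{two}
For a general $\F$, the data of two bins with the same $n$ and with lower ends
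$x_0'<x_0$ determine the inputs $q$, $\Sigma$ and $G$ almost everywhere on
$(x_0,1)$. At LO one bin is not enough: every input $\Sigma$ can be completed
by $q$ and $G$ so that $M$ vanishes at all scales.
\end{theorem}

The interval in Theorem \ref{one} is the largest possible, since $M$ does not
depend on the input below $x_0$. The proofs continue the data to
$\tau\to\infty$ and read the edge of each mode from its rate of decrease. This
continuation is only a mathematical device. No data at large $Q^2$ or beyond a
flavour threshold are needed.

The first step turns the evolution of one mode into an ordinary moment
problem. For $0<Z\le Y$ we give $L^1(0,Z)$ the equivalent norms
$\|g\|_\sigma=\int_0^Ze^{-\sigma y}|g|\,dy$, $\sigma>0$. Fix an integer
$r\ge0$. Let $U$ be multiplication by $Y-y$, let $W_j$ be convolution with
$w_j$, and put
\begin{equation}\label{T}
\begin{aligned}
(H_mg)(y)&=g(y)+(r-m)\int_0^y\frac{(Y-y)^{m-1}}{(Y-y')^m}\,g(y')\,dy',\\
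T_j&=1+\sum_{m\ge1}\frac1{m!}\,H_1\cdots H_m\,U^m\,W_j^m .
\end{aligned}
\end{equation}
These operators do not depend on $\tau$. They are causal: their value at $y$
involves only $y'\le y$.

\begin{lemma}\label{trans}
$\|T_j-1\|_\sigma\to0$ as $\sigma\to\infty$. Hence $T_j$ is invertible on each
$L^1(0,Z)$ and preserves the lower end of the support in $(0,Y)$. If
$\Phi/(p-\nu)=p^{r-1}\hat f$ with $e^{-cy}f\in L^1(0,\infty)$, and
$s=k\tau-r>0$, then
\begin{equation}\label{key}
J_Y[e^{\tau\lambda_j}\Phi]=\frac{e^{B\tau}}{\Gamma(s+1)}
\int_0^Y(Y-y)^s\,(T_jf)(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Fubini's theorem gives $\|H_m\|_\sigma\le1+|r-m|/m\le r+2$. Also
$\|U\|_\sigma\le Y$ and
$\|W_j\|_\sigma\le\omega:=\max_j\int_0^Ye^{-\sigma y}|w_j|\,dy$. Thus
$\|T_j-1\|_\sigma\le e^{(r+2)Y\omega}-1$, and $\omega\to0$ as
$\sigma\to\infty$. By invertibility, $T_jf$ vanishes on $(0,Z)$ exactly when
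$f$ does.

By (\ref{lambda}),
\[
e^{\tau\lambda_j}p^{r-1}=e^{B\tau}\sum_{m\ge0}\frac{(s+r)^m}{m!}\,
p^{-s-m-1}\,\hat w_j^{\,m}.
\]
The series is dominated by a multiple of $|p|^{-s-1}$, so it can be inverted
term by term. The left side of (\ref{key}) becomes
\[
\frac{e^{B\tau}}{\Gamma(s+1)}\sum_{m\ge0}\frac1{m!}
\prod_{i=1}^m\frac{s+r}{s+i}\int_0^Y(Y-y)^s\,U^mW_j^mf\,dy .
\]
Fubini's theorem also gives
\[
\int_0^Y(Y-y)^sH_ig\,dy=\Big(1+\frac{r-i}{s+i}\Big)\int_0^Y(Y-y)^sg\,dy .
\]
Each factor $(s+r)/(s+i)$ can therefore be replaced by $H_i$, which proves
(\ref{key}).
\end{proof}

Next define the \emph{rates} $R_q$ and $R_g$ of a function $X(\tau)$ by
\begin{equation}
R[X]=\limsup_{\tau\to\infty}\frac{k\tau}{e}\,
\big|e^{-B\tau}X(\tau)\big|^{1/(k\tau)},
\end{equation}
with the quark or the gluon values of $(k,B)$. The rate of a sum of two terms
is at most the larger of their rates, with equality if the two differ. Since
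$k_g>k_q$,
\begin{equation}\label{casimir}
R_g[X]<\infty\quad\Longrightarrow\quad R_q[X]=0 .
\end{equation}
Both rates vanish for a power correction, because
$d\ln Q^2/d\tau=1/(a\rho)$ grows as $e^{b\tau}$.

\begin{lemma}\label{rates}
Let $R$ be the rate belonging to the mode $j$, let $\Phi\in\A$, and put
$L=\max(Y-\ell(\Phi),0)$.
\begin{itemize}
\item[(a)] For $0\ne g\in L^1(0,Y)$ and $s=k\tau-r$, the function
$e^{B\tau}\Gamma(s+1)^{-1}\int_0^Y(Y-y)^sg\,dy$ has rate $Y-\inf\supp g$.
\item[(b)] $J_Y[e^{\tau\lambda_j}\epsilon_j\Phi]$ has rate at most
$e^{-b/k}L$.
\item[(c)] $J_Y[e^{\tau\lambda_j}(1+\epsilon_j)\Phi]$ has rate $L$. If $L=0$,
it vanishes for large $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $m_s=\int_0^Yu^sg(Y-u)\,du$ and $L_0=Y-\inf\supp g$. By Stirling's
formula the rate is $L_1=\limsup|m_s|^{1/s}$, and clearly $L_1\le L_0$. The
converse is the classical theorem on bounded moments \cite{mik}, which follows
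quickly here. The Cauchy transform
$\int_0^Yg(Y-u)\,du/(z-u)=\sum_{s=0}^\infty m_sz^{-s-1}$ continues
holomorphically to $|z|>L_1$. Its jump across the real axis is proportional to
$g(Y-u)$, which therefore vanishes for almost all $u>L_1$.

(b) Move the contour to $\re p=\sigma$. There
$|e^{\tau\lambda_j}|\le e^{B\tau+C\tau/\sigma^2}|p|^{-k\tau}$. For large
$\tau$, (\ref{edge}) and (\ref{decomp}) give
\[
\big|J_Y[e^{\tau\lambda_j}\epsilon_j\Phi]\big|\le
C\,e^{(B-b)\tau+C\tau/\sigma^2}\,e^{L\sigma}\,\sigma^{K+1-k\tau}.
\]
For $L>0$ the choice $\sigma=k\tau/L$ gives the claim. For $L=0$, letting
$\sigma\to\infty$ shows that the integral is zero. The same holds with
$\epsilon_j$ replaced by 1.

(c) The case $L=0$ has just been treated. For $L>0$, Lemma \ref{trans} with
large $r$ and part (a) show that $J_Y[e^{\tau\lambda_j}\Phi]$ has rate $L$. By
(b) the remainder has a strictly smaller rate.
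\end{proof}

For large $\tau$, write $M=M_0+M_++M_-$ according to (\ref{contour}) and
(\ref{decomp}). Since $Y_1<Y$, the term from the upper end of the bin either
vanishes or has a smaller rate than the term from the lower end. Hence
\begin{equation}\label{Mj}
R[M_j]=\max\big(Y-\ell(\Phi_j),0\big),
\end{equation}
and $M_j$ vanishes for large $\tau$ when this number is zero.

For a nonsinglet input whose support ends at $x_*>x_0$, (\ref{Mj}) reads
\begin{equation}\label{formula}
\limsup_{\tau\to\infty}\ \tau\,|M|^{1/(2C_F\tau)}
=\frac{e^{7/4-\gamma_E}}{2C_F}\,\ln\frac{x_*}{x_0}.
\end{equation}
A factorial decrease is familiar from the LO evolution of a power of $1-x$
near $x=1$ \cite{gross}. Equation (\ref{formula}) shows that neither sign
changes of the input nor higher orders can make it faster.

\begin{proof}[Proof of Theorem \ref{one}]
By linearity it suffices to treat vanishing data. Lemma \ref{analytic} then
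gives $M=-h$ for all $\tau>0$, so $R_q[M]=R_g[M]=0$.

In the nonsinglet case (\ref{Mj}) gives $\ell(\Phi_0)\ge Y$. In the singlet
case, $R_q[M_-]=0$ by (\ref{Mj}) and (\ref{casimir}). Thus $R_q[M_+]=0$. It
follows that $\ell(\Phi_+)\ge Y$ and that $M_+$ vanishes for large $\tau$. Now
$R_g[M_-]=R_g[M]=0$, so $\ell(\Phi_-)\ge Y$ as well.

By Lemma \ref{modes} and (\ref{edge}), the input vanishes for $y<Y$. Then
$M=0$, and so $h=0$.
\end{proof}

The gluon is thus separated from the quarks by the inequality $C_A>C_F$. The
modes $0$ and $+$ share the colour factor $C_F$, and separating them takes a
second bin.

\begin{proof}[Proof of Theorem \ref{two}]
Let the data of both bins vanish, so that both moments have zero rates. Primes
refer to the bin with $Y'=\ln(1/x_0')>Y$. Suppose that
$y_*=\min(\ell(\Phi_0),\ell(\Phi_+))<Y$. With a common large $r$, write
$\Phi_j/(p-\nu)=p^{r-1}\hat f_j$ for $j=0,+$.

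By (\ref{key}), $e^{\nu Y}M$ contains the term
\[
\frac{e^{B_q\tau}}{\Gamma(s+1)}\int_0^Y(Y-y)^s\,(T_0f_0+T_+f_+)\,dy .
\]
The other terms come from $\epsilon_0$, $\epsilon_+$, the upper end of the bin
and the mode $-$. By Lemma \ref{rates} and (\ref{casimir}), they all have
$R_q<Y-y_*$. The displayed term must then have $R_q<Y-y_*$ too. The same
argument applies to the second bin. By Lemma \ref{rates}(a) there is a
$Z\in(y_*,Y)$ such that
\begin{equation}\label{pair}
T_0f_0+T_+f_+=0,\qquad T_0'f_0+T_+'f_+=0\qquad\text{on }(0,Z).
\end{equation}

Convolutions commute, so $T_+-T_0=S\,(W_+-W_0)$ with
\[
S=\sum_{m\ge1}\frac1{m!}\,H_1\cdots H_mU^m\sum_{l=0}^{m-1}W_+^lW_0^{m-1-l}.
\]
The terms with $m\ge2$ have total norm $O(\omega)$. On $(0,Z)$ we also have
$\|H_1-1\|_\sigma\le|r-1|/(\sigma(Y-Z))$. Hence $\|S-U\|_\sigma\to0$, and
likewise $\|S'-U'\|_\sigma\to0$. Put $g_0=f_0+f_+$ and $g_1=(W_+-W_0)f_+$. Then
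(\ref{pair}) reads $T_0g_0+Sg_1=T_0'g_0+S'g_1=0$, so as $\sigma\to\infty$
\[
\|g_0+(Y-y)g_1\|_\sigma+\|g_0+(Y'-y)g_1\|_\sigma
\le o(1)\,\big(\|g_0\|_\sigma+\|g_1\|_\sigma\big).
\]
The two functions on the left differ by $(Y'-Y)g_1$. The left side is
therefore at least a fixed positive multiple of
$\|g_0\|_\sigma+\|g_1\|_\sigma$, which forces $g_0=g_1=0$ on $(0,Z)$.

Now $\hat g_1=(p\chi/k_q)\hat f_+$, and $p\chi$ is a unit. So $f_+$ vanishes on
$(0,Z)$, and then so does $f_0$. This contradicts $Z>y_*$. Therefore
$y_*\ge Y$, and $M=M_-$ for large $\tau$. As before we get $\ell(\Phi_-)\ge Y$,
and the whole input vanishes for $y<Y$.

For the last claim, work at LO and take any integrable $\Sigma$. Put
$\tilde G=\gamma_{gq}\tilde\Sigma/(D+\chi)$. The multiplier is $O(1/p)$, so $G$
is integrable on $(x_0,1)$. Then
$\tilde\F=e^{\tau\lambda_0}\tilde q+e^{\tau\lambda_+}\tilde\Sigma$. Apply
(\ref{key}) with $r=0$ at both ends of the bin:
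\[
M=\frac{e^{B_q\tau-\nu Y}}{\Gamma(s+1)}\int_0^Y(Y-y)^s
(\bar T_0f_0+\bar T_+f_+)\,dy,\qquad
\bar T_j=T_j-e^{\nu(Y-Y_1)}\,\Theta\,T_j^{(1)} .
\]
Here $T_j^{(1)}$ is (\ref{T}) with $Y_1$ in place of $Y$, and $\Theta$ is
translation to the right by $Y-Y_1$. The second term is absent if $x_1=1$.
Since $\|\Theta\|_\sigma\le e^{-\sigma(Y-Y_1)}$, the operator $\bar T_0$ tends
to 1 and is invertible. Choosing $f_0=-\bar T_0^{-1}\bar T_+f_+$ and
$\tilde q=(1-\nu/p)\hat f_0$ gives $M=0$.
\end{proof}

For a nonsinglet at LO with $h=0$, the last formula gives an explicit
reconstruction in four steps:\\
1. Continue $M$ analytically to the points $\tau=s/k_q$, $s=1,2,\dots$\\
2. Form the numbers $\Gamma(s+1)e^{\nu Y-B_q\tau}M=\int_0^Y(Y-y)^sg\,dy$.\\
3. Recover $g=\bar T_0f_0$ from these power moments on a finite interval.\\
4. Sum $f_0=\sum_{m\ge0}(1-\bar T_0)^mg$ and set
$e^{y/2}q(e^{-y})=f_0(y)-\nu\int_0^yf_0$.

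\section{Determination of parametrised densities and the effect of errors}

We return to the setting of Theorem \ref{one}, now with $h=0$. For a
parametrised input, finitely many scales are enough. The counting argument is
Sontag's \cite{sontag}. Theorem \ref{one} supplies the fact that different
inputs can be distinguished at all.

\begin{theorem}\label{finite}
Let the input be a $C^1$ function, with values in $L^1(x_0,1)$, of a parameter
$\theta$ in an open subset of $\mathbb R^d$. For almost every choice of $2d+1$
scales in any interval above $Q_0^2$, any two parameter sets with equal values
of $M$ at these scales give the same input on $(x_0,1)$.
\end{theorem}

\begin{proof}
Put $X(\theta,\theta',\tau)=M_\theta(\tau)-M_{\theta'}(\tau)$. By Lemma
\ref{analytic}, all its $\tau$ derivatives are $C^1$. Call
$(\tau_1,\dots,\tau_{2d+1})$ bad if $X$ vanishes at every $\tau_i$ for some
pair $\theta,\theta'$ with different inputs. For such a pair $X$ is analytic in
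$\tau$ and, by Theorem \ref{one}, not identically zero. So there are integers
$m_i\ge0$ with
\[
\partial_\tau^{m_i}X(\theta,\theta',\tau_i)=0,\qquad
\partial_\tau^{m_i+1}X(\theta,\theta',\tau_i)\ne0,\qquad i=1,\dots,2d+1 .
\]
For fixed $(m_i)$, the implicit function theorem shows that these conditions
define a $C^1$ manifold of dimension $2d$, with local coordinates
$(\theta,\theta')$. Its projection onto the $2d+1$ variables $\tau_i$ has
measure zero. Countably many such projections cover the bad set.
\end{proof}

Thus 13 values of one moment suffice for a model with six parameters, and 17
for a model with eight. These are the sizes of the HERMES and COMPASS fits in
\cite{kk09}.

Those fits concern $\Delta u_v\mp\Delta d_v$, so the two flavours must also be
separated. Suppose each has the form $x^\alpha(1-x)^\beta\Pi(x)$, with
$\beta>-1$ and a nonzero polynomial $\Pi$ of any degree. The combination is
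analytic, so its values on $(x_0,1)$ fix it down to $x=0$. Continuation around
$x=0$ and $x=1$ multiplies each term by $e^{2\pi i\alpha}$ and
$e^{2\pi i\beta}$, respectively. If $\alpha_u-\alpha_d$ or $\beta_u-\beta_d$ is
not an integer, the two terms lie in different joint eigenspaces of these two
operations. A decomposition into joint eigenvectors is unique. Both terms are
then determined, up to their exchange, with no small-$x$ information.

With exact data, then, the number of parameters is no obstacle to uniqueness.
The practical limit comes from the errors, which we now estimate for a
nonsinglet density, $\F=q$. Put $f(y)=e^{y/2}q(e^{-y},Q_0^2)$. Let
$\mathcal H^t$ consist of the functions in the Sobolev space $H^t(-\infty,Y)$
which vanish for $y<0$, with norm $\|\cdot\|_{(t)}$. For $t>0$, the ambiguity
left by errors of size $\varepsilon$ is
\begin{equation}
\Omega(\varepsilon)=\sup\big\{\|f\|_{(0)}:\ \|f\|_{(t)}\le1,\
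\|\text{data of }f\|\le\varepsilon\big\}.
\end{equation}

\begin{theorem}\label{stab}
As $\varepsilon\to0$ the following hold.
\begin{itemize}
\item[(a)] Let the data be $\int_x^1dx'\,x'^{\,n-1}q(x',Q^2)$ for $x_0<x<1$ at
one scale $Q^2>Q_0^2$, as in \cite{kk09}, with the $L^2$ norm. Then
\[
\Omega(\varepsilon)\asymp\varepsilon^{\,t/(t+1+\kappa)},\qquad
\kappa=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,A_q\big(a(\mu^2)\big).
\]
\item[(b)] Let the data be $M$ for one bin on a compact interval of scales
above $Q_0^2$, with the supremum norm. Then $\Omega(\varepsilon)\to0$, but
$\Omega(\varepsilon)\ge C^{-1}(\ln1/\varepsilon)^{-t}$.
\end{itemize}
\end{theorem}

Part (a) uses the standard argument for Abel equations \cite{gv}. The
corresponding singularity of the LO backward kernel was noted in \cite{bd}.
The lower bound in (b) is a dimension count in the spirit of \cite{man}.

\begin{proof}
(a) Let $g(y)$ be the data multiplied by $e^{\nu y}$. By (A1),
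\[
\hat g=\Psi\hat f,\qquad
\Psi=\frac{1}{p-\nu}\exp\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\tilde P_{ns},
\qquad |\Psi|\asymp|p|^{-1-\kappa}.
\]
Extend $f$ to $H^t(\mathbb R)$, with support in $[0,Y+1]$ and comparable norm.
By (\ref{edge}), $g$ on $y<Y$ does not depend on the extension. Plancherel's
theorem on $\re p=c$ gives $\|g\|_{(t+1+\kappa)}\le C\|f\|_{(t)}$. The same
reasoning applies to $1/\Psi$. So $f\mapsto g$ is an isomorphism from
$\mathcal H^t$ onto $\mathcal H^{t+1+\kappa}$ for every $t\ge0$. Interpolation
gives the upper bound:
\[
\|f\|_{(0)}\le C\|g\|_{(1+\kappa)}\le
C\,\|g\|_{(0)}^{t/(t+1+\kappa)}\,\|f\|_{(t)}^{(1+\kappa)/(t+1+\kappa)} .
\]
For the lower bound take $g=C^{-1}m^{-t-1-\kappa}\varphi(y)\cos my$, with a
smooth bump $\varphi$ supported in $(0,Y)$ and
$m=\varepsilon^{-1/(t+1+\kappa)}$. For large $C$ both constraints hold, and
$\|f\|_{(0)}\asymp m^{-t}$.

(b) The unit ball of $\mathcal H^t$ is compact in $L^2$. The data map is
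continuous by Lemma \ref{analytic} and injective by Theorem \ref{one}. Hence
$\Omega\to0$.

For the lower bound, cover the $\tau$ interval by $l$ discs with real centres,
such that the closed discs of twice the radius lie in the domain of Lemma
\ref{analytic}. Take $lm+1$ disjoint translates in $(0,Y)$ of a fixed bump
scaled to a width of order $1/m$. On their span,
$\|f\|_{(t)}\le Cm^t\|f\|_{(0)}$. This follows by scaling for integer $t$ and
by interpolation otherwise. Requiring $M$ to vanish to order $m$ at each centre
imposes $lm$ real linear conditions, so there is a solution with
$\|f\|_{(t)}=1$. By the Schwarz lemma $|M|\le C2^{-m}$ on the interval, while
$\|f\|_{(0)}\ge m^{-t}/C$. Now take $m=\lceil\log_2(C/\varepsilon)\rceil$.
\end{proof}

\section{Summary}

We have proved that the evolution of one truncated moment fixes a nonsinglet
density, or the singlet and gluon densities together, everywhere above the
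lower truncation point. Two bins fix all three densities from a single
structure function, and at LO this number cannot be reduced. The inputs are
arbitrary integrable functions. The uniqueness holds at every fixed order
satisfying (A1)--(A3), and unknown power corrections are allowed. This replaces
the numerical uniqueness for three parameters found in \cite{kk09} by a theorem
with no limit on their number and no small-$x$ input.

These statements concern exact data, a known coupling and massless evolution.
We have not performed a fit. When errors are present, a scan of the truncation
point recovers a nonsinglet input with a power-law accuracy, whose optimal
exponent is set by the cusp anomalous dimension. A single bin gives at best a
logarithmic accuracy, and we have not proved a matching upper bound for it.
Wide coverage in $x$ thus remains essential for precision, although uniqueness
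does not require it.

\end{document}
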